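\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nab}{\overline{\nabla}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}
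\DeclareMathOperator{\ev}{ev}

\title[Exponents of Weyl groups and cycles on Prym varieties]{Exponents of Weyl groups and\\ algebraic cycles on Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
A Galois cover of $\pp^1$ whose group is a Weyl group $W$ has a Prym variety. Jacobians and classical Prym varieties arise from the classical groups. Modulo algebraic equivalence, the Abel--Prym curves give rise to a tautological ring, which we show has one generator in codimension $m$ for each exponent $m$ of $W$. For a very general simply branched cover, we prove that these generators satisfy no relations in a range of codimensions growing linearly with the branching. In particular, when there are enough branch points, we determine exactly which Beauville components of an Abel--Prym curve are algebraically trivial. For the curve of degree $27$ attached to $E_6$, the surviving components have degrees $0,3,4,6,7,10$.

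The proof specializes the Prym variety to a product. Each basic invariant of $W$ is detected on one factor by a family of cyclic covers whose periods lie in a complex ball.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Curves in abelian varieties}
For a smooth projective variety $Y$, let $\A^*(Y)$ be the ring of cycles modulo algebraic equivalence.\footnote{We work over $\cc$, and all cycle groups have rational coefficients.} If $A$ is an abelian variety, then by Beauville \cite{B1},
$$\A^n(A)=\bigoplus_s \A^n(A)_{(s)}\, ,$$
where pullback under multiplication by $j$ acts on $\A^n(A)_{(s)}$ as $j^{2n-s}$. The summands with $s>0$ are homologically trivial, so they lie in the Griffiths group. Given a curve $X\to A$, we write $X_{(s)}$ for the components of its class. A basic problem is to decide which of them vanish.

The most studied case is a curve $X$ of genus $g$ in its Jacobian. The Fourier transform of $X_{(s)}$ has codimension $s+1$, and these transforms generate the tautological ring of the Jacobian \cite{B2}. The number of generators is controlled by the gonality \cite{CvG,B2}.

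\begin{thm}[Colombo--van Geemen, Beauville]\label{cvg}
If $X$ has a map of degree $d$ to $\pp^1$, then $X_{(s)}=0$ for $s\geq d-1$. The tautological ring is generated by $d-1$ classes, of codimensions $1,2,\ldots,d-1$.
\end{thm}

Both papers raise the question of how many of the remaining classes are nonzero. For a very general curve, Ceresa \cite{Ce} proved $X_{(1)}\neq0$ when $g\geq3$, and Fakhruddin \cite{Fa} proved $X_{(2)}\neq 0$ when $g\geq 11$. Building on work of Ikeda \cite{Ik}, Voisin \cite{V} showed $X_{(s)}\neq0$ for a very general plane curve of degree $s+3$. Relations among the generators, conjecturally complete for a very general curve, were found by Polishchuk \cite{Po}. For classical Prym varieties, the tautological ring was described by Arap \cite{Ar}, and the first nonvanishing result is in \cite{Fa}.

The integers $1,\ldots,d-1$ in Theorem \ref{cvg} are the exponents of the symmetric group $S_d$. We will extend the theorem to every Weyl group and prove that the extension is optimal.

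\subsection{Weyl group covers}
Let $W$ be an irreducible Weyl group of rank $r$, with weight lattice $\Lambda$ and reflection representation $V=\Lambda\otimes\qq$. A {\em simple $W$-cover} is a connected Galois cover
$$f:C\to\pp^1$$
with group $W$, all of whose local monodromies are reflections. There are one or two conjugacy classes of reflections in $W$. The {\em type} of $f$ records the number of branch points in each class. By a theorem of Kanev \cite{K2}, the simple $W$-covers of a fixed type form an irreducible family.

The {\em Prym variety} of $f$ is the identity component
$$P=\Hom_W(\Lambda,\Pic^0(C))^0\, ,$$
see \cite{Do,K1}. If there are $b$ branch points, then $\dim P=\frac b2-r$. Up to isogeny, $P$ is the Jacobian of a cover of degree $r+1$ in type $A_r$, and the Prym variety of a double cover in types $B_r$, $C_r$, $D_r$. In types $E_6$, $E_7$, $E_8$, we obtain the Prym--Tyurin varieties of \cite{K1}. Those of type $E_6$ include the general principally polarized abelian sixfold \cite{ADFIO}.

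\subsection{The tautological ring}\label{taut}
Each $\lambda\in\Lambda$ defines an evaluation map $\ev_\lambda:P\to\Pic^0(C)$. Let $L_\lambda$ be the pullback to $C\times P$ of the Poincar\'e bundle, rigidified at a point of $C$. The bundle $L_\lambda$ defines a map from $C$ to the dual abelian variety $\widehat P$. The pushforward of $[C]$ is the {\em Abel--Prym class}
$$C^\lambda\in\A^{\dim P-1}(\widehat P)\, .$$

\begin{definition}
The {\em tautological ring} $\R^*(P)\subset\A^*(P)$ is the $\qq$-subalgebra generated by the Fourier transforms of the components $C^\lambda_{(s)}$ for all $\lambda$ and $s$.
\end{definition}

The class $\ell_\lambda=c_1(L_\lambda)\in\A^1(C\times P)$ does not depend on the rigidification. The assignment $\lambda\mapsto\ell_\lambda$ extends to a $W$-equivariant ring homomorphism
$$\Sym V\to\A^*(C\times P)\, ,\qquad F\mapsto F(\ell)\, .$$
Let $\I=(\Sym V)^W$, with ideal $\I_+$ of elements without constant term. For $F\in\I$ of degree $k$, define
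\begin{equation}\label{tau}
\tau(F)=\pr_{P*}F(\ell)\ \in\ \A^{k-1}(P)_{(k-2)}\, .
\end{equation}
By Chevalley's theorem \cite{Ch}, we can choose homogeneous generators
$$\I=\qq[F_1,\ldots,F_r]\, ,\qquad \deg F_i=d_i\, .$$
The numbers $d_i-1$ are the {\em exponents} of $W$, and the largest $d_i$ is the Coxeter number $h$. Let
$$\tau_i=\tau(F_i)\in\A^{d_i-1}(P)\, .$$

\begin{prop}\label{gens}
For every simple $W$-cover, $\tau$ vanishes on $\I_+^2$, and $\R^*(P)$ is generated by $\tau_1,\ldots,\tau_r$.
\end{prop}

For $W=S_d$, Proposition \ref{gens} is Theorem \ref{cvg} for simply branched covers.

\subsection{Main results}
Our main result is that, in a stable range, there are no further relations.

\begin{thm}\label{main}
Let $f$ be a very general simple $W$-cover with at least $3r(n+1)$ branch points in each conjugacy class of reflections. Then the surjection
$$\qq[X_1,\ldots,X_r]\to\R^*(P)\, ,\qquad X_i\mapsto\tau_i\, ,\qquad \deg X_i=d_i-1\, ,$$
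is an isomorphism in all degrees at most $n$.
\end{thm}

Every monomial of degree $n$ other than the power of the divisor class is homologically trivial. So Theorem \ref{main} produces independent classes in the Griffiths group of $P$, whose number is one less than the coefficient of $t^n$ in $\prod_i(1-t^{d_i-1})^{-1}$.

For the curves themselves, fewer branch points suffice. Consider the power sums over an orbit,
$$F_{\lambda,k}=\frac1{|W|}\sum_{w\in W}(w\lambda)^k\ \in\ \I\, .$$

\begin{thm}\label{curves}
Let $f$ be a very general simple $W$-cover with at least $2r(h+1)$ branch points in each conjugacy class of reflections. For all $\lambda\in\Lambda$ and $s\geq0$,
$$C^\lambda_{(s)}= 0\quad\Longleftrightarrow\quad F_{\lambda,s+2}\in\I_+^2\, .$$
In particular, $C^\lambda_{(s)}\neq0$ for some $\lambda$ if and only if $s+1$ is an exponent of $W$.
\end{thm}

The groups of type $E_6$, $E_7$, $E_8$ have orbits of $27$, $56$, $240$ weights, which correspond to the lines on del Pezzo surfaces of degrees $3$, $2$, $1$. For these orbits, the power sums of degrees $d_1,\ldots,d_r$ generate $\I$, see \cite{Me}. Theorem \ref{curves} then takes the following form.

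\begin{cor}
Let $f$ be a very general simple $W$-cover with $b$ branch points, and let $\lambda$ lie in the orbit above. The nonzero components of $C^\lambda$ are as follows.
$$
\begin{array}{c|c|c|l}
W&|W\lambda|&b& s\text{ with }C^\lambda_{(s)}\neq0\\ \hline
E_6&27&\geq156&0,\,3,\,4,\,6,\,7,\,10\\
E_7&56&\geq266&0,\,4,\,6,\,8,\,10,\,12,\,16\\
E_8&240&\geq496&0,\,6,\,10,\,12,\,16,\,18,\,22,\,28
\end{array}
$$
\end{cor}

In type $E_6$, for example, no nonzero multiple of $C^\lambda-(-1)_*C^\lambda$ is algebraically trivial, although the component $C^\lambda_{(1)}$ used in Ceresa's argument vanishes.

The nonvanishing results recalled above concern individual generators in classical types. Theorem \ref{main} treats all types and arbitrary polynomials in the generators. If $W$ is fixed and simply laced, its range is linear in $\dim P$, which is the best possible order of growth. The constants are not optimal: for a single generator in type $A$, the bound of \cite{V} is better. We do not determine the relations outside the stable range.

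\subsection{Plan of the paper}
In Section \ref{invariants}, we prove Proposition \ref{gens} and attach a cyclic subgroup of $W$ to each $F_i$. Section \ref{inf} gives an obstruction to algebraic triviality on products of abelian schemes. The obstruction is computed for cyclic covers in Section \ref{cyclic}. In Section \ref{degen}, we degenerate $P$ to a product containing Prym varieties of cyclic covers and deduce Theorems \ref{main} and \ref{curves}.

\section{Invariant polynomials}\label{invariants}

\subsection{Overview}
Decomposable invariants give trivial classes because a point of $\pp^1$ has square zero. Indecomposable invariants will be detected by evaluation on eigenvectors of elements of $W$.

\subsection{Proof of Proposition \ref{gens}}
Let $F\in\I_+$. The class $F(\ell)$ is $W$-invariant, so it is pulled back from $\pp^1\times P$:
$$F(\ell)=(f\times1)^*\big(1\times\alpha+[\mathrm{pt}]\times\beta\big)\, ,\qquad\alpha,\beta\in\A^*(P)\, .$$
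Each $L_\lambda$ is algebraically trivial on $\{c\}\times P$ for $c\in C$. Restricting there gives $\alpha=0$. Since $[\mathrm{pt}]^2=0$, we have $F(\ell)F'(\ell)=0$ for all $F,F'\in\I_+$. Hence $\tau(\I_+^2)=0$.

The Fourier transform of $C^\lambda$ is $\pr_{P*}\exp(\ell_\lambda)$. Pushforward to $P$ is unchanged by the action of $W$ on $C$, so $\pr_{P*}\ell_\lambda^k=\tau(F_{\lambda,k})$. The Fourier transform is bijective and preserves the index $s$, and therefore sends
\begin{equation}\label{fourier}
C^\lambda_{(s)}\ \longmapsto\ \frac{\tau(F_{\lambda,s+2})}{(s+2)!}\, .
\end{equation}
The powers $\lambda^k$ span $\Sym^kV$, so the $F_{\lambda,k}$ span the degree $k$ part of $\I$. Thus $\R^*(P)$ is generated by $\tau(\I_+)$, which is spanned by $\tau_1,\ldots,\tau_r$. \qed

\subsection{Eigenvectors}
We view elements of $\I$ as polynomial functions on $V_\cc^*=\Hom(V,\cc)$. The next argument is taken from Springer's theory of eigenspaces \cite{Sp}.

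\begin{lem}\label{eigen}
Fix $i$, and let $k=d_i$. There exist $v\in V_\cc^*$ and a cyclic subgroup $G\subset W$ satisfying:
\begin{enumerate}
\item[\textnormal{(i)}] $F_i(v)=1$, and $F_j(v)=0$ for $j\neq i$,
\item[\textnormal{(ii)}] $G$ acts on the line $\cc v$ by a character of order $k$,
\item[\textnormal{(iii)}] the order of $G$ is prime to $2k-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $(F_1,\ldots,F_r):V^*_\cc\to\cc^r$ is surjective, and its fibers are the $W$-orbits. Choose $v$ satisfying (i), and let $\zeta$ be a primitive $k$-th root of unity. All $F_j$ take the same values at $v$ and $\zeta v$, so $wv=\zeta v$ for some $w\in W$. Write the order of $w$ as $mm'$, where every prime factor of $m$ divides $k$ and $m'$ is prime to $k$. The group generated by $w^{m'}$ satisfies (ii) and (iii).
\end{proof}

\section{Infinitesimal invariants}\label{inf}

\subsection{Overview}
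Nori \cite{No} discovered that the vanishing of suitable Koszul cohomology allows the class of a family of cycles to obstruct algebraic triviality on the fibers. The method was applied to abelian varieties in \cite{Fa} and given an infinitesimal form in \cite{V}. We prove the version that we need for products of abelian schemes.

\subsection{Constant forms}\label{const}
Let $\cA\to B$ be an abelian scheme over a smooth irreducible variety. Fix $u\in B$, with fiber $A$ and tangent space $T=T_uB$. The Gauss--Manin connection induces
$$\nab:H^{1,0}(A)\to T^*\otimes H^{0,1}(A)\, .$$
We extend $\nab$ to an odd derivation of the exterior algebra
$$\K(\cA)=\wedge^\bullet\big(T^*\oplus H^{1,0}(A)\oplus H^{0,1}(A)\big)$$
which kills $T^*$ and $H^{0,1}(A)$. The first two summands are given type $(1,0)$, and the third is given type $(0,1)$.

A smooth $(p,q)$-form on $\cA$ restricts to a $(0,q)$-form on $A$ with values in $\Omega^p_\cA|_A$, and this restriction commutes with $\overline\partial$. Near $u$, the family is canonically trivial as a family of real tori, and the horizontal sections are holomorphic. So each $\alpha\in H^1(A,\cc)$ extends to a closed $1$-form $\widetilde\alpha$ which is constant in the flat coordinates. If $\alpha$ has pure Hodge type, then $\widetilde\alpha$ has the same type at the points of $A$. Restricting the forms $\widetilde \alpha$ embeds $\K(\cA)$ into the Dolbeault algebra of $\Omega^\bullet_\cA|_A$.

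Let $\sum c_i\alpha_i$ be a holomorphic section of the Hodge bundle, written in a flat basis. The form $\sum c_i\widetilde\alpha_i$ has type $(1,0)$, and its differential is $\sum dc_i\wedge\widetilde\alpha_i$. Hence $\overline\partial$ restricts to $\nab$ on $\K(\cA)$. After filtering by the degree in $T^*$, the embedding becomes the inclusion of the constant forms into the Dolbeault complex of a trivial bundle on $A$. It is therefore a quasi-isomorphism:
$$H^{p,q}\big(\K(\cA),\nab\big)=H^q\big(A,\Omega^p_\cA|_A\big)\, .$$
The Dolbeault class of $Z\in\CH^n(\cA)$ thus gives a cocycle of type $(n,n)$ in $\K(\cA)$, well-defined up to a coboundary. The construction respects products of cycles.

\subsection{The invariant of a product}\label{prodinv}

\begin{definition}
Let $k\geq2$. A {\em $k$-quotient} of $\cA$ at $u$ is a linear surjection
$$\rho:H^1(A,\cc)\to N=N^{1,0}\oplus N^{0,1}\, ,$$
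respecting Hodge types, such that $\nab$ descends to $N$ and
$$N^{1,0}=\cc e\, ,\qquad\nab e=\sum_{i=1}^{2k-3}\theta_i\wedge e_i\, .$$
Here the $e_i$ form a basis of $N^{0,1}$, and the $\theta_i\in T^*$ are linearly independent.
\end{definition}

Let $\cA_a\to B_a$ be abelian schemes for $1\leq a\leq q$, and let $k_a\geq2$. Set
$$\cA=\prod_a\cA_a\, ,\quad B=\prod_aB_a\, ,\quad n=\sum_a(k_a-1)\, ,\quad s=\sum_a(k_a-2)\, .$$
Suppose that at $u=(u_a)\in B$ we are given a $k_a$-quotient $N_a$ of each $\cA_a$. We have $T=\bigoplus T_a$ and a map of differential algebras
$$\rho:\K(\cA)\to\wedge^\bullet\big(T^*\oplus N_1\oplus\cdots\oplus N_q\big)\, .$$
The differential on the right preserves the degree in each $N_a$. Consider the summand of multidegree $(k_1,\ldots,k_q)$. Since $\dim N_a^{1,0}=1$, its elements have antiholomorphic degree at least $n$. The part of antiholomorphic degree exactly $n$ is $\wedge^\bullet T^*\otimes M$, where
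$$M=\bigotimes_a\Big(N_a^{1,0}\otimes\wedge^{k_a-1}N_a^{0,1}\Big)\, .$$
This part contains no nonzero coboundaries. Applying $\rho$ to a cocycle representing $Z\in\CH^n(\cA)$ and taking multidegree $(k_1,\ldots,k_q)$, we obtain a well-defined element
$$\delta_u(Z)\in\wedge^sT^*\otimes M\, .$$

\begin{lem}\label{inj}
The differential $\nab$ is injective on $\wedge^pT^*\otimes M$ for $p<s$.
\end{lem}

\begin{proof}
Write $\nab=\sum\nab_a$, where $\nab_a$ acts on the factor $N_a^{1,0}$. The images of the $\nab_a$ lie in independent summands, so a cocycle is killed by every $\nab_a$. The same is then true of its component in each
$$\wedge^{p_1}T_1^*\otimes\cdots\otimes\wedge^{p_q}T_q^*\otimes M\, .$$
If $\sum p_a<s$, then $p_a\leq k_a-3$ for some $a$. On the $a$-th factor, $\nab_a$ is multiplication by a $2$-form of rank $2(2k_a-3)$ on a subspace of
$$\wedge^{p_a+k_a-1}\big(T_a^*\oplus N_a^{0,1}\big)\, .$$
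By the linear hard Lefschetz theorem, multiplication by a $2$-form of rank $2j$ is injective in degrees less than $j$. Since $p_a+k_a-1<2k_a-3$, the component vanishes.
\end{proof}

\subsection{Algebraic equivalence}

\begin{prop}\label{criterion}
Let $Z\in\CH^n(\cA)$ be algebraically trivial on every fiber. There is a dense Zariski open set of points $u\in B$ at which $\delta_u(Z)=0$ for every choice of $k_a$-quotients.
\end{prop}

\begin{proof}
Since $\cc$ is uncountable, $Z$ is algebraically trivial on the geometric generic fiber. By a lemma of Weil, an algebraically trivial class is a difference of two members of a family parametrized by an abelian variety, see \cite{ACMV}. After replacing $B$ by a variety \'etale over $B$, we can therefore write
$$Z=(\sigma_1\times1)^*\Gamma-(\sigma_0\times1)^*\Gamma\, ,\qquad\Gamma\in\CH^n(\cE\times_B\cA)\, ,$$
where $\cE\to B$ is an abelian scheme with sections $\sigma_0,\sigma_1$. The base change does not affect the invariant $\delta_u$.

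Let $E$ be the fiber of $\cE$ at $u$, and represent $\Gamma$ by a cocycle of type $(n,n)$ in $\K(\cE\times_B\cA)$. Reduce modulo the differential ideal generated by $H^{0,1}(E)$, apply $\rho$, and take multidegree $(k_1,\ldots,k_q)$. The result is a cocycle
$$\sum_{j\geq0}\gamma_j\, ,\qquad\gamma_j\in\wedge^jH^{1,0}(E)\otimes\wedge^{s-j}T^*\otimes M\, .$$
In the quotient, $\nab$ kills $H^{1,0}(E)$. So each $\gamma_j$ is killed by $1\otimes\nab$, and Lemma \ref{inj} gives $\gamma_j=0$ for $j\geq1$.

For any section $\sigma$, pullback by $\sigma\times1$ takes constant forms to constant forms. It is the identity on $T^*$ and $H^1(A,\cc)$, it kills $H^{0,1}(E)$, and it maps $H^{1,0}(E)$ to $T^*$. Hence
$$\delta_u\big((\sigma\times1)^*\Gamma\big)=\gamma_0$$
is independent of $\sigma$, and $\delta_u(Z)=0$.
\end{proof}

\section{Cyclic covers}\label{cyclic}

\subsection{Overview}
The $k$-quotients come from cyclic covers of degree $k$ with $2k$ branch points. One eigenspace of their cohomology has Hodge numbers $2k-3$ and $1$, and its periods lie in a complex ball \cite{DM}. The invariant of Section \ref{inf} reduces to an integral of an adjoint form, as in the work of Collino--Pirola \cite{CP} and Pirola--Rizzi \cite{PR}. We evaluate the integral at the most symmetric member of the family.

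\subsection{Lifting holomorphic forms}\label{lifting}
Fix $k\geq2$. Let $B\subset\cc^{2k}$ be the space of tuples $u=(u_1,\ldots,u_{2k})$ of distinct points, and let $\cD\to B$ be the family of smooth projective curves
$$D:\quad z^k=\prod_{i=1}^{2k}(t-u_i)\, .$$
The cover is unramified over $t=\infty$. Let $H\subset H^1(D,\cc)$ be the eigenspace of $\mu_k$ on which the group acts as it does on the function $z$. Checking orders at the branch points and at infinity gives
$$H^{1,0}=\Big\{\,\frac{Q(t)\,dt}{z^{k-1}}\ \Big|\ \deg Q\leq2k-4\,\Big\}\, ,\qquad H^{0,1}=\cc\,\overline\eta\, ,\qquad\eta=\frac{dt}z\, .$$

For a subspace $T'\subset T=\cc^{2k}$, let $\Omega'$ be the quotient of $\Omega^1_\cD|_D$ by the annihilator of $T'$. There is an exact sequence
$$0\to T'^*\otimes\mathcal O_D\to\Omega'\to\Omega^1_D\to0\, ,$$
whose connecting map is the restriction of $\nab$ to $T'$. So $\omega\in H^{1,0}$ lifts to a holomorphic section of $\Omega'$ if and only if $\nab_\xi\omega=0$ for all $\xi\in T'$. In that case, there is exactly one lift in the same eigenspace as $\omega$, because $\mu_k$ acts trivially on $T'^*$.

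A rational section in this eigenspace lifting $\omega=z^{1-k}Q\,dt$ has the form
$$z^{1-k}\big(Q(t)\,dt+R(t)\big)\, ,\qquad R\in\cc(t)\otimes T'^*\, .$$
Near $t=u_i$, use a coordinate $y$ with $y^k=t-u_i$. Up to a unit, the section is
$$kQ\,dy+y^{1-k}(Q\,du_i+R)\, .$$
Together with the condition at infinity, we find that the section is holomorphic exactly when $R$ is a polynomial satisfying
\begin{equation}\label{lift}
\deg R\leq2k-2\, ,\qquad R(u_i)=-Q(u_i)\,du_i|_{T'}\quad\text{for all }i\, .
\end{equation}

\begin{lem}\label{ks}
The map $\nab:H^{1,0}\to T^*\otimes H^{0,1}$ is injective at every $u\in B$.
\end{lem}

\begin{proof}
Suppose $\nab\omega=0$. Apply \eqref{lift} to the line $T'$ spanned by $\partial/\partial u_j$. The polynomial $R$ vanishes at the $2k-1$ points $u_i$ with $i\neq j$, so $R=0$ and $Q(u_j)=0$. As $j$ is arbitrary, $Q=0$.
\end{proof}

\subsection{The adjoint form}
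Map $\cD$ to its relative Albanese variety using the ramification point over $u_1$ as base point. For $\alpha\in H^1(D,\cc)$, let $\nu(\alpha)$ be the pullback to $\cD$ of the form $\widetilde\alpha$ of Section \ref{const}. The base point is fixed by $\mu_k$, so $\nu$ is equivariant. Along $D$, the form $\nu(\overline\eta)$ restricts to $\overline\eta$. For $\omega\in H^{1,0}$, the form $\nu(\omega)$ restricts to a smooth section of $\Omega_\cD^1|_D$ lifting $\omega$, and $\overline\partial\nu(\omega)$ is the harmonic representative of $\nab\omega$.

\begin{lem}\label{adjoint}
Let $\omega_i=z^{1-k}t^{2i}\,dt$ for $0\leq i\leq k-2$. For all $u$ in a nonempty analytic open subset of $B$,
$$\int_D\nu(\omega_0)\wedge\cdots\wedge\nu(\omega_{k-2})\wedge\overline\eta\ \neq\ 0\ \in\ \wedge^{k-2}T^*\, .$$
\end{lem}

\begin{proof}
The integral is continuous in $u$, so it suffices to treat the curve $z^k=t^{2k}-1$. Let $T'$ be spanned by the independent vectors
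$$\xi_j=\sum_{c=1}^{2k}u_c^{-2j}\frac\partial{\partial u_c}\, ,\qquad1\leq j\leq k-2\, .$$
Since $u_c^{2k}=1$, conditions \eqref{lift} for $Q=t^{2i}$ are solved by
$$R(\xi_j)=\begin{cases}-t^{2i-2j}&\text{if }i\geq j\, ,\\ -t^{2k+2i-2j}&\text{if }i<j\, .\end{cases}$$
Hence $\nab\omega_i$ vanishes on $T'$, and the image of $\nu(\omega_i)$ in $\Omega'$ is holomorphic. By equivariance, it equals the lift just constructed.

The bundle $\Omega'$ has rank $k-1$. Write the $k-1$ lifts in the rational frame consisting of $dt$, indexed by $j=0$, and the basis dual to the $\xi_j$. Apart from the common factor $z^{1-k}$ and the signs of the columns, the entries of the resulting matrix are $t^{2i-2j}c_{ij}$ for $0\leq i,j\leq k-2$, where
$$c_{ij}=\begin{cases}1&\text{if }i\geq j\, ,\\ t^{2k}&\text{if }i<j\, .\end{cases}$$
The powers $t^{2i-2j}$ cancel in the determinant. Subtracting the first column of $(c_{ij})$ from the others shows $\det(c_{ij})=\pm(t^{2k}-1)^{k-2}$. The wedge product of the lifts, evaluated on $\xi_1\wedge\cdots\wedge\xi_{k-2}$, is therefore
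$$\pm\frac{(t^{2k}-1)^{k-2}}{z^{(k-1)^2}}\,dt=\pm\frac{dt}z=\pm\eta\, .$$
The integral takes the value $\pm\int_D\eta\wedge\overline\eta\neq0$ on $\xi_1\wedge\cdots\wedge\xi_{k-2}$.
\end{proof}

\subsection{Prym varieties of cyclic covers}\label{cycprym}
Let $k=d_i$, let $v$ and $G$ be as in Lemma \ref{eigen}, and let $m=|G|$. Then $k$ divides $m$. Consider the family $\cY\to B$ of smooth projective models of the curves
$$Y:\quad y^m=(t-u_1)\cdots(t-u_{2k-1})\,(t-u_{2k})^{1-2k}\, .$$
Since $m$ is prime to $2k-1$, the $\mu_m$-cover $Y\to\pp^1$ is totally ramified over all $2k$ points. The function $z=y^{m/k}(t-u_{2k})^2$ defines a map $\cY\to\cD$. We pull back the space $H$ and the forms $\nu(\alpha)$ to $\cY$ without changing notation.

The group $\mu_m$ acts on $H$ by a character of order $k$. Any two characters of order $k$ of a cyclic group differ by an automorphism of the group. So we may identify $G$ with $\mu_m$ in such a way that
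$$v\otimes\alpha:V\to H^1(Y,\cc)$$
is $G$-equivariant for all $\alpha\in H$. Define an abelian scheme over $B$ by
$$\cP_G=\Hom_G\big(\Lambda,\Pic^0(\cY/B)\big)^0\, .$$
We rigidify the Poincar\'e bundle at the point over $u_1$. Formula \eqref{tau} then defines a class $\tau_G(F)\in\CH^*(\cP_G)$ for every $F\in\I_+$.

A fiber $P_G$ has $H_1(P_G,\cc)=\Hom_G(V,H^1(Y,\cc))$. The inclusion $\alpha\mapsto v\otimes\alpha$ of $H$ into this space is flat and respects the Hodge decompositions. Its transpose is a surjection
\begin{equation}\label{rho}
\rho:H^1(P_G,\cc)\to N=H^*\, ,\qquad N^{1,0}=(H^{0,1})^*\, ,\qquad N^{0,1}=(H^{1,0})^*\, .
\end{equation}
By Lemma \ref{ks}, $\rho$ is a $k$-quotient at every $u\in B$. Let $e\in N^{1,0}$ be dual to $\overline\eta$.

\begin{lem}\label{class}
There are elements $\varepsilon_d\in\wedge^{d-2}T^*\otimes e\otimes\wedge^{d-1}N^{0,1}$ with the following properties:
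\begin{enumerate}
\item[\textnormal{(i)}] If $F\in\I$ has degree $d\geq 2$, then $\tau_G(F)$ is represented by a cocycle whose image under $\rho$ is $F(v)\,\varepsilon_d$.
\item[\textnormal{(ii)}] $\varepsilon_k\neq0$ for all $u$ in a nonempty analytic open subset of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha_j$ be a basis of $H^1(Y,\cc)$, and let $\alpha_j^*$ be the dual basis of $H^1(\Pic^0(Y),\cc)$. The Poincar\'e bundle on the product of the Albanese and Picard schemes has a canonical metric. With the appropriate sign convention for duality, its Chern form is $\sum\widetilde\alpha_j\wedge\widetilde\alpha_j^*$. So $L_\lambda$ has Chern form
$$\sum_j\nu(\alpha_j)\wedge\ev_\lambda^*\widetilde\alpha_j^*$$
on $\cY\times_B\cP_G$, where $\nu$ is again defined by the Albanese map. Substituting these forms into $F$ and integrating over $Y$ gives a constant form representing $\tau_G(F)$.

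By construction, $\rho(\ev_\lambda^*\alpha^*)=v(\lambda)\,\alpha^*|_H$. Along the fiber, $\rho$ therefore takes the Chern form of $L_\lambda$ to $v(\lambda)\,\Xi$, where
$$\Xi=\overline\eta\wedge e+\sum_\omega\nu(\omega)\wedge\omega^*$$
and $\omega$ runs over a basis of $H^{1,0}$. Thus (i) holds with $\varepsilon_d=\int_Y\Xi^d$. The forms $\nu(\omega)$ have type $(1,0)$ along $Y$, so only the terms containing $\overline\eta\wedge e$ contribute to the integral. Hence $\varepsilon_d$ lies in the stated space.

Choose the basis of $H^{1,0}$ to contain $\omega_0,\ldots,\omega_{k-2}$. The coefficient of $e\wedge\omega_0^*\wedge\cdots\wedge\omega_{k-2}^*$ in $\varepsilon_k$ is a nonzero multiple of the integral of Lemma \ref{adjoint}, which proves (ii).
\end{proof}

\subsection{Products}\label{products}
Let $\Phi\in\qq[X_1,\ldots,X_r]$ be homogeneous of degree $n\geq1$, where $\deg X_i=d_i-1$. Suppose the monomial
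$$X_{i_1}X_{i_2}\cdots X_{i_q}$$
occurs in $\Phi$ with nonzero coefficient. Repeated indices are allowed. For each $a$, apply Section \ref{cycprym} to the index $i_a$. We obtain $k_a=d_{i_a}$, a vector $v_a$, a group $G_a$, and families $\cY_a$ and $\cP_{G_a}$ over $B_a$. On $\cA=\prod\cP_{G_a}$, define
\begin{equation}\label{sum}
\tau_i'=\sum_{a=1}^q\,[W:G_a]\,\pr_a^*\tau_{G_a}(F_i)\, .
\end{equation}

\begin{prop}\label{product}
The class $\Phi(\tau_1',\ldots,\tau_r')$ is not algebraically trivial on some fiber of $\cA\to\prod B_a$.
\end{prop}

\begin{proof}
We have $n=\sum(k_a-1)$, so Section \ref{prodinv} applies to the quotients \eqref{rho}. Write $\varepsilon^{(a)}$ for the element $\varepsilon_{k_a}$ of the $a$-th factor. By Lemmas \ref{eigen}(i) and \ref{class}(i), $\rho$ takes a cocycle representing $\tau'_i$ to
$$\sum_{a\,:\,i_a=i}[W:G_a]\,\varepsilon^{(a)}\, .$$
The $\varepsilon^{(a)}$ have even degree and so commute. The only monomial in them of multidegree $(k_1,\ldots,k_q)$ is $\varepsilon^{(1)}\cdots\varepsilon^{(q)}$. It arises with positive coefficient from $X_{i_1}\cdots X_{i_q}$, and from no other monomial of $\Phi$. Hence
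$$\delta_u\big(\Phi(\tau_1',\ldots,\tau_r')\big)=c\;\varepsilon^{(1)}\otimes\cdots\otimes\varepsilon^{(q)}\, ,\qquad c\neq0\, .$$
By Lemma \ref{class}(ii), the right side is nonzero on a nonempty analytic open subset of $\prod B_a$. Such a subset is Zariski dense, so the claim follows from Proposition \ref{criterion}.
\end{proof}

\section{Degeneration to products}\label{degen}

\subsection{Overview}
We now realize the fibers of $\cA$, up to isogeny, as factors of limits of Prym varieties of simple $W$-covers. The limiting curves need not be of compact type, but their Prym varieties will be complete.

We use the following standard fact. For a cycle on a smooth projective family, the set of fibers on which it is algebraically trivial is a countable union of closed subvarieties of the base, see \cite{V} and \cite[Section 20.3]{Fu}. Over an irreducible base, nontriviality on one fiber therefore implies nontriviality on the very general fiber.

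\subsection{An admissible cover}\label{adm}
We keep the notation of Section \ref{products}. Fix a type of simple $W$-covers with at least
\begin{equation}\label{bound}
r\Big(3+\sum_{a=1}^q(2k_a-1)\Big)
\end{equation}
branch points in each class. Choose a fiber as in Proposition \ref{product}, corresponding to cyclic covers $Y_a\to\pp^1$. The local monodromy of $Y_a$ is a generator $w_a$ of $G_a$ at the first $2k_a-1$ branch points, and $w_a^{1-2k_a}$ at the last.

By Carter's lemma \cite[Lemma 2]{Ca}, every $w\in W$ is a product of $\codim V^w\leq r$ reflections. Their common fixed space is contained in $V^w$, and equals $V^w$ by dimension. We build a rooted tree of projective lines with monodromy data in three steps.
\begin{enumerate}
\item[(i)] For each $a$, attach the target line of $Y_a$ to a root line at its last branch point.
\item[(ii)] Factor $w_a$ by Carter's lemma. At each of the other $2k_a-1$ branch points of $Y_a$, attach a line carrying one branch point for each reflection in the factorization. If $w_a$ is itself a reflection, we keep these points as branch points and attach nothing.
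\item[(iii)] On the root, the nodes have monodromies $w_a^{2k_a-1}$. Add at most $r$ branch points with reflection monodromy to make the total product trivial. Then add two consecutive branch points with monodromy $\sigma$ for each of the $r$ simple reflections $\sigma$.
\end{enumerate}
The number of branch points used is at most \eqref{bound}. For each class of reflections, there is a character $W\to\{\pm1\}$ equal to $-1$ on that class and $1$ on all other reflections. So each class occurs an even number of times, both in our data and in the prescribed type. By adding further pairs of equal reflections on the root, we reach the prescribed type.

These data define an admissible $W$-cover $C_0$ of the tree. The part of $C_0$ over the root is connected, and hence so is $C_0$. The part over the $a$-th line of step (i) is $W\times_{G_a}Y_a$. Admissible covers can be smoothed \cite{ACV}. We obtain a family of nodal curves $\cC\to S$ with $W$-action over a smooth irreducible pointed curve $(S,0)$. The special fiber is $C_0$, and the other fibers are simple $W$-covers of the prescribed type. After a base change, we may assume that there is a section through the smooth locus.

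\subsection{The limit of the Prym varieties}
The scheme $\Pic^0(\cC/S)$ is semi-abelian \cite[Section 9.4]{BLR}. Let
$$\cP=\Hom_W\big(\Lambda,\Pic^0(\cC/S)\big)^0$$
be the fiberwise identity component of the fixed locus, a smooth group scheme over $S$. For each vertex $x$ of the tree, choose a component $Y_x$ of $C_0$ above it, with stabilizer $G_x$, and set
$$P_x=\Hom_{G_x}\big(\Lambda,\Pic^0(Y_x)\big)^0\, .$$

\begin{lem}\label{abelian}
The family $\cP\to S$ is an abelian scheme. Restriction of line bundles defines an isogeny from the special fiber $P_0$ to $\prod_xP_x$.
\end{lem}

\begin{proof}
Let $\Delta$ be the dual graph of $C_0$. The group $\Pic^0(C_0)$ is an extension of the product of the Jacobians of the components by a torus with cocharacter group $H^1(\Delta,\mathbb Z)$. The functor $\Hom_W(\Lambda,-)^0$ is exact up to isogeny. Both claims therefore follow once we show that $V$ does not occur in $H^1(\Delta,\qq)$.

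For an edge $\epsilon$ of the tree, let $G_\epsilon$ be the stabilizer of a node above it. Since $\Delta$ is connected and $V^W=0$, the cellular cochain complex gives
$$\dim\Hom_W\big(V,H^1(\Delta,\qq)\big)=\sum_\epsilon\dim V^{G_\epsilon}-\sum_x\dim V^{G_x}\, .$$
The root has $G_x=W$ and contributes nothing. Pair every other vertex with the edge leading from it toward the root. For the lines of step (i), the two groups agree because $Y_a$ is totally ramified. For the lines of step (ii), the two groups have the same fixed space by the choice of factorization. The right side vanishes.
\end{proof}

The section of $\cC\to S$ provides rigidified bundles $L_\lambda$ on $\cC\times_S\cP$. So \eqref{tau} defines classes $\tau_i\in\CH^*(\cP)$, which restrict to the classes of Section \ref{taut} over $S\smallsetminus\{0\}$.

\begin{lem}\label{limit}
The class $\Phi(\tau_1,\ldots,\tau_r)$ is nonzero in $\A^*(P_0)$.
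\end{lem}

\begin{proof}
The restriction of $\tau_i$ to $P_0$ is the sum, over the components $Y$ of $C_0$, of the pushforwards of $F_i(\ell)$ from $Y\times P_0$. Since $C_0$ is connected, each $L_\lambda$ is algebraically trivial on $\{c\}\times P_0$ for all $c\in C_0$. Modulo algebraic equivalence, $L_\lambda|_{Y\times P_0}$ is therefore the pullback of a rigidified Poincar\'e bundle of $Y$.

As $F_i$ is invariant, the $[W:G_x]$ components above $x$ make equal contributions. Hence $\tau_i|_{P_0}$ is the pullback of
$$\sum_x\,[W:G_x]\,\pr_x^*\tau_{G_x}(F_i)\ \in\ \A^*\Big(\prod_xP_x\Big)$$
under the isogeny of Lemma \ref{abelian}, where $\tau_{G_x}$ is defined by \eqref{tau} on $Y_x\times P_x$. Pullback under an isogeny is a ring isomorphism on $\A^*$. Now restrict to the product of the factors from step (i), setting all other coordinates equal to $0$. The sum above restricts to the class $\tau_i'$ of \eqref{sum}, and $\Phi(\tau_1',\ldots,\tau_r')$ is nonzero there by the choice of the $Y_a$.
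\end{proof}

By Lemma \ref{limit}, $\Phi(\tau_1,\ldots,\tau_r)$ is nonzero on the very general fiber of $\cP\to S$. In particular, it is nonzero for one simple $W$-cover of the prescribed type. These covers form an irreducible family \cite{K2}, so we have proven the following result.

\begin{prop}\label{final}
Let $\Phi$ be a homogeneous polynomial of positive degree in which $X_{i_1}\cdots X_{i_q}$ occurs. Then $\Phi(\tau_1,\ldots,\tau_r)\neq0$ in $\A^*(P)$ for a very general simple $W$-cover with at least
$$r\Big(3+\sum_{a=1}^q(2d_{i_a}-1)\Big)$$
branch points in each conjugacy class of reflections.
\end{prop}

\subsection{Proof of Theorem \ref{main}}
Surjectivity is Proposition \ref{gens}, and injectivity in degree $0$ is clear. For a monomial $X_{i_1}\cdots X_{i_q}$ of degree at most $n$, the inequalities $d_i\geq2$ give
$$\sum_a(2d_{i_a}-1)\leq3\sum_a(d_{i_a}-1)\leq3n\, .$$
So Proposition \ref{final} applies to every nonzero homogeneous $\Phi$ of degree between $1$ and $n$. There are only countably many such $\Phi$, and a very general cover works for all of them at once. \qed

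\subsection{Proof of Theorem \ref{curves}}
Let $k=s+2$. By \eqref{fourier}, $C^\lambda_{(s)}$ vanishes if and only if $\tau(F_{\lambda,k})$ does. Write
$$F_{\lambda,k}\equiv\sum_{d_i=k}c_iF_i\pmod{\I_+^2}\, .$$
By Proposition \ref{gens}, $\tau(F_{\lambda,k})=\sum c_i\tau_i$. This class vanishes if $F_{\lambda,k}\in\I_+^2$. Otherwise $k\leq h$, and Proposition \ref{final} applies to $\Phi=\sum c_iX_i$ because
$$r\big(3+(2k-1)\big)\leq2r(h+1)\, .$$
Again, only countably many polynomials are involved.

Finally, the $F_{\lambda,k}$ span the degree $k$ part of $\I$. They all lie in $\I_+^2$ precisely when $k$ is not one of the $d_i$, that is, when $s+1$ is not an exponent of $W$. \qed

\end{document}
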